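\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{corE}{Corollary E}
\newtheorem*{thmF}{Theorem F}
\newtheorem*{thmG}{Theorem G}
\newtheorem{thm}{Theorem}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmkH}{Remark H}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\II}{\mathit{II}}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}

\title[Hadamard matrices and the Morse index]{Hadamard matrices and the index of free boundary minimal hypersurfaces}
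\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a compact free boundary minimal hypersurface $M^n$ in a strictly mean convex domain of $\R^{n+1}$, or of a flat torus, has Morse index at least $\dim H_1(M,\partial M;\R)/(h-1)$, where $h\geq n+1$ is the order of any Hadamard matrix. This replaces the constant $2/(n(n+1))$ of Ambrozio, Carlotto and Sharp by $(1-o(1))/n$, and by exactly $1/n$ for infinitely many $n$. Examples in flat tori show that $1/n$ cannot be exceeded in any dimension. For surfaces of genus $g$ with $r$ boundary components, we raise the known lower bound $(2g+r-1)/3$ to $(2g+2r-2)/3$. Two-convex and weakly mean convex domains are also treated.
\end{abstract}

\maketitle

\section{Introduction}

A hypersurface $M^n$ in a domain $\Omega^{n+1}$, with $\partial M\subset\partial\Omega$, is a free boundary minimal hypersurface if its area is stationary when the boundary is allowed to slide along $\partial\Omega$. Its Morse index counts the independent directions in which the area decreases to second order. This paper is about how much topology a hypersurface of given index can carry.

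The standard tool for this question is to build test functions out of harmonic one-forms, an idea due to Ros \cite{Ros} and developed by Savo \cite{Sav} and by Ambrozio, Carlotto and Sharp \cite{ACS2}. In \cite{ACS} the latter authors proved that, if $\Omega\subset\R^{n+1}$ is strictly mean convex, then
\begin{equation}\label{eq:acs}
\ind(M)\geq\frac{2}{n(n+1)}\dim H_1(M,\partial M;\R).
\end{equation}
For a surface of genus $g$ with $r$ boundary components this reads $\ind(M)\geq(2g+r-1)/3$. They proved this last inequality in weakly mean convex domains as well, and Sargent \cite{Sar} obtained it independently in strictly convex ones. As far as we know, these are still the best general estimates; see the overview in \cite{KS}. Bounds involving all the Betti numbers, with constants depending on the area, are proved in \cite{CF}. For recent progress on closed surfaces in curved three-manifolds we refer to \cite{Can}.

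The constant in \eqref{eq:acs} arises because each harmonic form $\omega$ is tested through all $n(n+1)/2$ coordinates of the bivector $N\wedge\omega$, where $N$ is the unit normal. Studying complete hypersurfaces, Chodosh and Gianocca \cite{CG} recently discovered that the inner product on bivectors may be modified by a constant four-form, as in Thorpe's trick, at the price of a divergence term. In $\R^4$ this reduces the number of test functions from six to three, and J. Li \cite{Li} reduced it from twenty-eight to seven in $\R^8$. In arbitrary dimension, the four-form of \cite{CG} is adapted to a single negative eigenfunction, which is what is needed to classify hypersurfaces of index one.

We shall show that about $n$ test functions per harmonic form suffice, in every dimension and for every value of the index. The new idea is to test many harmonic forms at once, coupling them by Clifford matrices and by the rows of a Hadamard matrix.

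Recall that a Hadamard matrix is a square matrix with entries $\pm1$ and mutually orthogonal rows. We set
\[
m(n)=\min\{h-1\;:\;h\geq n+1\text{ is the order of a Hadamard matrix}\}.
\]
Thus $m(2)=m(3)=3$, $m(n)=7$ for $4\leq n\leq7$, and $m(n)=11$ for $8\leq n\leq11$. Every power of two is a Hadamard order, so $n\leq m(n)\leq 2n-1$, and $m(n)<n(n+1)/2$ for all $n\geq3$. By Paley's construction \cite{Pal}, $q+1$ is a Hadamard order for every prime $q\equiv3\pmod 4$, so the prime number theorem for arithmetic progressions gives $m(n)/n\to1$. Hadamard's conjecture asserts that $m(n)\leq n+3$, with $m(n)=n$ whenever $4$ divides $n+1$. This is known for all $n<2000$, see \cite{EKLO}.

Throughout, $\E^{n+1}$ denotes either $\R^{n+1}$ or its quotient by a discrete group of translations, and $n\geq2$. Hypersurfaces are connected and have non-empty boundary. The main result is the following.

\begin{thmA}
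Let $M^n$ be a compact, orientable, properly embedded free boundary minimal hypersurface in a strictly mean convex domain of $\E^{n+1}$. Then
\[
\ind(M)\geq\frac{1}{m(n)}\dim H_1(M,\partial M;\R).
\]
In particular, the inequality holds with the constant $1/(2n-1)$ for all $n$, and with the constant $1/n$ if there is a Hadamard matrix of order $n+1$.
\end{thmA}

For $n\leq7$ the test functions of \cite{CG,Li} could be used in place of ours; the main point of Theorem A is the order of growth in $n$. The exact sequence of the pair $(M,\partial M)$ yields the following consequence.

\begin{corB}
If, in the setting of Theorem A, $\partial M$ has $r$ components, then $\ind(M)\geq(r-1)/m(n)$.
\end{corB}

The next result shows that the constant in Theorem A is optimal whenever $n+1$ is a Hadamard order, and is asymptotically optimal as $n\to\infty$.

\begin{thmC}
\begin{enumerate}
\item For every $n\geq2$ there are a compact, strictly mean convex domain $\Omega$ of a flat $(n+1)$-torus and a compact, orientable, properly embedded free boundary minimal hypersurface $M^n\subset\Omega$ such that
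\[
\ind(M)=1\quad\text{and}\quad\dim H_1(M,\partial M;\R)=n.
\]
\item For every $n\geq3$, a hypersurface of index one as in Theorem A satisfies $\dim H_1(M,\partial M;\R)\leq n$.
\end{enumerate}
\end{thmC}

Part (2) relies on the linear algebra of \cite{CG}.

For $n=2$, Theorem A coincides with \eqref{eq:acs}. In this dimension we gain in a different way, by relaxing the boundary condition imposed on the harmonic forms. The effect is that boundary components count twice, much as the ends of a complete surface receive extra weight in the work of Chodosh and M\'aximo \cite{CM}.

\begin{thmD}
Let $M^2$ be a compact, orientable, properly embedded free boundary minimal surface in a strictly mean convex domain of $\E^3$. If $M$ has genus $g$ and $r$ boundary components, then
\[
\ind(M)\geq\frac{2}{3}(g+r-1).
\]
\end{thmD}

The restriction on index one surfaces that follows from \cite{RV,ACS} is $2g+r\leq4$. Theorem D excludes three of the six topological types that it allows.

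\begin{corE}
If, in the setting of Theorem D, $M$ has index one, then it is a disk, an annulus, or a torus with one disk removed.
\end{corE}

The same device works in all dimensions if $\Omega$ is strictly two-convex, meaning that the sum of any two principal curvatures of $\partial\Omega$ is positive.

\begin{thmF}
Let $M^n$ be a compact, orientable, properly embedded free boundary minimal hypersurface, with $r$ boundary components, in a strictly two-convex domain of $\E^{n+1}$. Then
\[
\ind(M)\geq\frac{2}{n(n+1)}\bigl(\dim H_{n-1}(M,\partial M;\R)+r-1\bigr).
\]
\end{thmF}

The quantity in brackets equals $b_1(M)+r-1$. It is at least $\dim H_1(M,\partial M;\R)$, so this statement contains \cite[Theorem F]{ACS}. Finally, we allow the mean curvature $H^{\partial\Omega}$ of the boundary to vanish, a case which \cite{ACS} treats only for $n=2$.

\begin{thmG}
Let $M^n$ be a compact, orientable, properly embedded free boundary minimal hypersurface in a domain $\Omega\subset\E^{n+1}$, and assume that $H^{\partial\Omega}\geq0$ along $\partial M$.
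\begin{enumerate}
\item If $H^{\partial\Omega}>0$ at some point of $\partial M$, the conclusions of Theorems A and D hold.
\item In any case, $\ind(M)\geq\bigl(\dim H_1(M,\partial M;\R)-1\bigr)/m(n)$.
\item If $\Omega$ is a mean convex domain of $\R^3$, then $\ind(M)\geq(2g+2r-3)/3$.
\end{enumerate}
\end{thmG}

The loss of one dimension in (2) is unavoidable, as the stable hypersurface $T^{n-1}\times[0,1]\subset T^n\times[0,1]$ shows.

\begin{rmkH}
Two questions are left open. When $n\geq 3$ and $n+1$ is not a Hadamard order, we only know that the optimal constant in Theorem A lies between $1/m(n)$ and $1/n$. Moreover, the examples of Theorem C use the topology of the torus, and we do not know whether a better constant, perhaps independent of $n$, holds for domains of $\R^{n+1}$ itself.
\end{rmkH}

Sections \ref{sec:index} and \ref{sec:hodge} collect what we need about the index form and about harmonic forms. The test functions are constructed in Section \ref{sec:test}, and all the estimates are proved in Section \ref{sec:proofs}. Section \ref{sec:example} contains the examples of Theorem C.

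\section{The index form}\label{sec:index}

Let $M^n\subset\Omega\subset\E^{n+1}$ be a compact, orientable, properly embedded free boundary minimal hypersurface, with unit normal $N$. We write $D$ for the flat connection, $\nabla$ for the connection of $M$, and $AX=-D_XN$ for the shape operator. The equations of Gauss and Codazzi read
\[
\Ric=-A^2,\qquad(\nabla_XA)Y=(\nabla_YA)X.
\]
The outward conormal $\nu$ of $\partial M$ coincides with the outward normal of $\partial\Omega$. We set $\II(X,Y)=\langle D_X\nu,Y\rangle$ for $X,Y$ tangent to $\partial\Omega$, and $SX=\nabla_X\nu$ for $X$ tangent to $\partial M$. Their traces are $H^{\partial\Omega}$ and $H^{\partial M}$. Since $N$ is tangent to $\partial\Omega$, we have
\begin{equation}\label{eq:free}
\langle SX,Y\rangle=\II(X,Y)\quad\text{on }T\partial M,\qquad H^{\partial M}+\II(N,N)=H^{\partial\Omega}.
\end{equation}

The index of $M$ is the index of the quadratic form
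\[
Q(u)=\int_M\bigl(|\nabla u|^2-|A|^2u^2\bigr)-\int_{\partial M}\II(N,N)u^2
\]
on $C^\infty(M)$. It equals the number of negative eigenvalues of $-\Delta-|A|^2$ with the boundary condition $\partial_\nu u=\II(N,N)u$. If $u$ is $L^2$-orthogonal to the corresponding eigenfunctions, then $Q(u)\geq0$, and equality forces
\begin{equation}\label{eq:null}
\Delta u+|A|^2u=0\ \text{ on }M,\qquad\partial_\nu u=\II(N,N)u\ \text{ on }\partial M.
\end{equation}
See \cite[Section 2]{ACS} for these facts. For a map $\Psi$ from $M$ to a Euclidean vector space, $Q(\Psi)$ denotes the sum of the values of $Q$ on its coordinates in an orthonormal basis. All our estimates come from the following count.

\begin{lemm}\label{lem:count}
Let $\cV$ be a finite-dimensional vector space and $W$ a Euclidean vector space. Let $v\mapsto\Psi_v$ be a linear map from $\cV$ to $C^\infty(M;W)$ such that $Q(\Psi_v)\leq0$ for all $v$. Let $\cK$ be the space of those $v$ for which $\Psi_v$ solves \eqref{eq:null}. Then $Q(\Psi_v)=0$ for $v\in\cK$, and
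\[
\dim\cV\leq\dim W\cdot\ind(M)+\dim\cK.
\]
\end{lemm}

\begin{proof}
The first assertion follows by integrating by parts. Let $\phi_1,\dots,\phi_k$ be the eigenfunctions with negative eigenvalue, and consider the map $\cV\to W^k$ given by $v\mapsto(\int_M\phi_q\Psi_v)_{q}$. If $v$ is in its kernel, then $Q$ is non-negative on each coordinate of $\Psi_v$. Since $Q(\Psi_v)\leq0$, it vanishes on each of them, and so $v\in\cK$.
\end{proof}

\section{Harmonic one-forms and the Bochner formula}\label{sec:hodge}

We identify one-forms with vector fields, and call a one-form \emph{harmonic} if it is closed and co-closed. Along $\partial M$ we write $\omega=f\nu+\omega^\top$, with $\omega^\top$ tangent to $\partial M$. The gradient and divergence of $\partial M$ are denoted by $\nabla^\partial$ and $\dv^\partial$. Two spaces of forms will be used:
\[
\cH_T=\{\omega\text{ harmonic}:\omega^\top=0\},\qquad
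\cH_*=\{\omega\text{ harmonic}:\dv^\partial\omega^\top=0\}.
\]
The following two facts are classical; see \cite[Section 3]{ACS}, and \cite[Theorem 3.4.4]{Sch} for the second.

\begin{lemm}\label{lem:hodge}
The space $\cH_T$ is isomorphic to $H_1(M,\partial M;\R)$. A harmonic one-form that vanishes at every point of a non-empty open subset of $\partial M$ vanishes identically.
\end{lemm}

\begin{lemm}\label{lem:dim}
If $\partial M$ has $r$ components, then $\dim\cH_*=b_1(M)+r-1$.
\end{lemm}

\begin{proof}
Let $\alpha$ be a closed one-form on $M$. By the Hodge theorem on the closed manifold $\partial M$, we can write $\alpha^\top=\eta+d\psi$ with $\eta$ harmonic on $\partial M$. Solve $\Delta u=\dv\alpha$ on $M$ with $u=\psi$ on $\partial M$. Then $\omega=\alpha-du$ is harmonic and $\omega^\top=\eta$, so $\omega\in\cH_*$. Hence the natural map $\cH_*\to H^1(M;\R)$ is onto.

Its kernel consists of the forms $du$, where $u$ is harmonic on $M$ and $u|_{\partial M}$ is harmonic on $\partial M$, that is, locally constant. These forms make up a space of dimension $r-1$.
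\end{proof}

Next we compute the boundary term in the Bochner formula, with no boundary condition imposed.

\begin{lemm}\label{lem:bochner}
If $\omega$ is a harmonic one-form, then along $\partial M$
\begin{equation}\label{eq:normal}
\nabla_\nu\omega=\nabla^\partial f-S\omega^\top-\bigl(\dv^\partial\omega^\top+H^{\partial M}f\bigr)\nu.
\end{equation}
Consequently,
\[
\int_M\bigl(|\nabla\omega|^2-|A\omega|^2\bigr)=-\int_{\partial M}\bigl(2f\dv^\partial\omega^\top+H^{\partial M}f^2+\langle S\omega^\top,\omega^\top\rangle\bigr).
\]
\end{lemm}

\begin{proof}
As $\omega$ is closed, for $X$ tangent to $\partial M$ we have
\[
\langle\nabla_\nu\omega,X\rangle=\langle\nabla_X\omega,\nu\rangle=Xf-\langle S\omega^\top,X\rangle.
\]
As $\omega$ is co-closed, $\langle\nabla_\nu\omega,\nu\rangle$ is minus the trace of $\nabla\omega$ over $T\partial M$, and this trace is $\dv^\partial\omega^\top+H^{\partial M}f$. This proves \eqref{eq:normal}.

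The Bochner formula and the Gauss equation give $\frac12\Delta|\omega|^2=|\nabla\omega|^2-|A\omega|^2$. The integral of this function equals $\int_{\partial M}\langle\nabla_\nu\omega,\omega\rangle$. It remains to insert \eqref{eq:normal} and to integrate $\langle\nabla^\partial f,\omega^\top\rangle$ by parts.
\end{proof}

\section{The test functions obtained from Hadamard matrices}\label{sec:test}

Fix a parallel orthonormal frame $\theta_1,\dots,\theta_{n+1}$ of $\E^{n+1}$. We give $\Lambda^2=\Lambda^2\R^{n+1}$ the inner product for which $\{\theta_i\wedge\theta_j\}_{i<j}$ is orthonormal. To a one-form $\omega$ on $M$ we associate, as in \cite{ACS}, the map
\[
F_\omega=N\wedge\omega:M\to\Lambda^2.
\]
If $e_1,\dots,e_n$ is a local orthonormal frame of $M$ and $D_p=D_{e_p}$, then
\begin{equation}\label{eq:DF}
D_pF_\omega=-Ae_p\wedge\omega+N\wedge\nabla_{e_p}\omega.
\end{equation}
For forms that are normal or tangential at the boundary, the next formula is proved in \cite[Section 4]{ACS}.

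\begin{prop}\label{prop:trace}
For every $\omega\in\cH_*$,
\[
Q(F_\omega)=-\int_{\partial M}\bigl(H^{\partial\Omega}f^2+\II(\omega^\top,\omega^\top)+\II(N,N)|\omega^\top|^2\bigr).
\]
In particular, $Q(F_\omega)=-\int_{\partial M}H^{\partial\Omega}|\omega|^2$ if either $\omega\in\cH_T$ or $n=2$.
\end{prop}

\begin{proof}
We have $|F_\omega|=|\omega|$. The two terms in \eqref{eq:DF} are orthogonal, so
\[
|DF_\omega|^2=|A|^2|\omega|^2-|A\omega|^2+|\nabla\omega|^2.
\]
Therefore
\[
Q(F_\omega)=\int_M\bigl(|\nabla\omega|^2-|A\omega|^2\bigr)-\int_{\partial M}\II(N,N)|\omega|^2,
\]
and the formula follows from Lemma \ref{lem:bochner} and \eqref{eq:free}. When $n=2$, the last two terms of its integrand add up to $H^{\partial\Omega}|\omega^\top|^2$.
\end{proof}

The second ingredient is the divergence identity of Chodosh and Gianocca \cite{CG}. We need it for a pair of forms and in the presence of a boundary, so we give the proof.

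\begin{prop}\label{prop:four}
Let $\beta$ be a constant four-form on $\R^{n+1}$, and let $\omega,\eta\in\cH_T$. Then $F_\omega\wedge F_\eta=0$ and
\[
\int_M\sum_{p=1}^n\beta(D_pF_\omega\wedge D_pF_\eta)=0.
\]
\end{prop}

\begin{proof}
The first assertion is clear. Bivectors commute, so the integral is symmetric in $\omega$ and $\eta$, and by polarization we may take $\eta=\omega$. Let $B$ be the endomorphism $X\mapsto\nabla_X\omega$, which is symmetric because $\omega$ is closed. By \eqref{eq:DF},
\begin{equation}\label{eq:wedge}
D_pF_\omega\wedge D_pF_\omega=-2\,Ae_p\wedge\omega\wedge N\wedge Be_p=2\,N\wedge Be_p\wedge\omega\wedge Ae_p.
\end{equation}

Define a vector field $Z$ on $M$ by $\langle Z,X\rangle=\beta(N,X,\omega,A\omega)$. We compute its divergence at a point where $\nabla e_p=0$ and $B$ is diagonal. The normal components of the derivatives of $e_p$, $\omega$ and $A\omega$ do not contribute, because $N$ already occupies the first slot. Thus
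\begin{align*}
\dv Z=\sum_p\Bigl[&-\beta(Ae_p,e_p,\omega,A\omega)+\beta(N,e_p,Be_p,A\omega)\\
&+\beta\bigl(N,e_p,\omega,(\nabla_{e_p}A)\omega\bigr)+\beta(N,e_p,\omega,ABe_p)\Bigr].
\end{align*}
Every symmetric endomorphism $L$ satisfies $\sum_pe_p\wedge Le_p=0$. We apply this to $A$, to $B$, and to $\nabla_\omega A$, using the Codazzi equation $(\nabla_{e_p}A)\omega=(\nabla_\omega A)e_p$. It follows that the first three sums vanish. Since $B$ is diagonal, the last one equals $\sum_p\beta(N,Be_p,\omega,Ae_p)$. Comparing with \eqref{eq:wedge}, we obtain
\[
\int_M\sum_p\beta(D_pF_\omega\wedge D_pF_\omega)=2\int_M\dv Z=2\int_{\partial M}\beta(N,\nu,\omega,A\omega).
\]
The last integrand is zero, because $\omega$ is a multiple of $\nu$ along $\partial M$.
\end{proof}

We now come to the algebraic step.

\begin{lemm}\label{lem:algebra}
There are an integer $s\geq1$, a Euclidean vector space $W$ of dimension $m(n)s$, and a linear map $C:\Lambda^2\otimes\R^s\to W$ with the following property. For all $y,z\in\R^s$ there is a constant four-form $\beta_{y,z}$ such that
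\begin{equation}\label{eq:gram}
\langle C(\xi\otimes y),C(\zeta\otimes z)\rangle=\langle\xi,\zeta\rangle\langle y,z\rangle+\beta_{y,z}(\xi\wedge\zeta)\qquad\text{for all }\xi,\zeta\in\Lambda^2.
\end{equation}
\end{lemm}

\begin{proof}
Let $\gamma_1,\dots,\gamma_{n+1}$ be real symmetric $s\times s$ matrices with $\gamma_i\gamma_j+\gamma_j\gamma_i=2\delta_{ij}$. For instance, take $\R^s=\Lambda^*\R^{n+1}$, and let $\gamma_i$ be the sum of exterior and interior multiplication by $\theta_i$.

Let $(x_{it})$ be a Hadamard matrix of order $h=m(n)+1$. For distinct $i,j\leq n+1$, define
\[
v_{ij}=h^{-1/2}(x_{i1}x_{j1},\dots,x_{ih}x_{jh})\in\R^h.
\]
The rows of the matrix are orthogonal, so $v_{ij}$ lies in the hyperplane $W_0\subset\R^h$ of vectors whose entries add up to zero. The numbers
\[
\mu_{ijkl}=\langle v_{ij},v_{kl}\rangle=\frac1h\sum_{t=1}^hx_{it}x_{jt}x_{kt}x_{lt}
\]
are symmetric in all four indices. They satisfy $\mu_{ijij}=1$, and $\mu_{ijil}=0$ for $j\neq l$.

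Set $W=W_0\otimes\R^s$ and, for $i\neq j$,
\[
C(\theta_i\wedge\theta_j\otimes y)=v_{ij}\otimes\gamma_i\gamma_jy.
\]
The right-hand side is antisymmetric in $i$ and $j$, so $C$ is well defined. We have
\[
\langle C(\theta_i\wedge\theta_j\otimes y),C(\theta_k\wedge\theta_l\otimes z)\rangle=-\mu_{ijkl}\langle y,\gamma_i\gamma_j\gamma_k\gamma_lz\rangle.
\]
If $(i,j)=(k,l)$, this equals $\langle y,z\rangle$. If the two pairs share exactly one index, it vanishes. For four distinct indices it is alternating in $i,j,k,l$, since $\mu$ is symmetric and the $\gamma_i$ anticommute, and we take it as the definition of $\beta_{y,z}(\theta_i,\theta_j,\theta_k,\theta_l)$. Then \eqref{eq:gram} holds on basis bivectors, hence in general.
\end{proof}

Let $z_1,\dots,z_s$ be the standard basis of $\R^s$. To an $s$-tuple $\boldsymbol\omega=(\omega_1,\dots,\omega_s)$ of forms in $\cH_T$ we associate the test map
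\[
\Psi_{\boldsymbol\omega}=\sum_{a=1}^sC(F_{\omega_a}\otimes z_a):M\to W.
\]
It has $m(n)s$ coordinates, that is, $m(n)$ for each form.

\begin{prop}\label{prop:main}
For every $\boldsymbol\omega\in(\cH_T)^s$,
\[
Q(\Psi_{\boldsymbol\omega})=-\int_{\partial M}H^{\partial\Omega}\sum_{a=1}^s|\omega_a|^2.
\]
\end{prop}

\begin{proof}
Write $F_a=F_{\omega_a}$ and $\beta_{ab}=\beta_{z_a,z_b}$. Since $F_a\wedge F_b=0$, formula \eqref{eq:gram} gives
\[
|\Psi_{\boldsymbol\omega}|^2=\sum_a|F_a|^2,\qquad
|D\Psi_{\boldsymbol\omega}|^2=\sum_a|DF_a|^2+\sum_{a,b}\sum_p\beta_{ab}(D_pF_a\wedge D_pF_b).
\]
By Proposition \ref{prop:four}, the last sum integrates to zero. Hence $Q(\Psi_{\boldsymbol\omega})=\sum_aQ(F_a)$, and we conclude by Proposition \ref{prop:trace}.
\end{proof}

\section{Proofs of the index estimates}\label{sec:proofs}

In the first two proofs we assume only that $H^{\partial\Omega}$ is non-negative on $\partial M$ and positive at some point of $\partial M$. They therefore also establish part (1) of Theorem G.

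\begin{proof}[Proof of Theorem A]
By Proposition \ref{prop:main}, we can apply Lemma \ref{lem:count} to the map $\boldsymbol\omega\mapsto\Psi_{\boldsymbol\omega}$ on $\cV=(\cH_T)^s$. If $\boldsymbol\omega\in\cK$, then $Q(\Psi_{\boldsymbol\omega})=0$. Hence every $\omega_a$ vanishes on the non-empty open subset of $\partial M$ where $H^{\partial\Omega}>0$, and $\boldsymbol\omega=0$ by Lemma \ref{lem:hodge}. It follows that
\[
s\dim H_1(M,\partial M;\R)=\dim\cV\leq m(n)\,s\,\ind(M).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem D]
Apply Lemma \ref{lem:count} to the map $\omega\mapsto F_\omega$, with $\cV=\cH_*$ and $W=\Lambda^2\R^3$. Proposition \ref{prop:trace} gives $Q(F_\omega)=-\int_{\partial M}H^{\partial\Omega}|\omega|^2$, so $\cK=0$ as before. Since $b_1(M)=2g+r-1$, Lemma \ref{lem:dim} yields
\[
2g+2r-2=\dim\cH_*\leq3\ind(M).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem F]
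Strict two-convexity implies that $H^{\partial\Omega}>0$, and that $\II(X,X)+\II(N,N)>0$ for every unit vector $X$ tangent to $\partial M$. By Proposition \ref{prop:trace} and Lemma \ref{lem:hodge}, $Q(F_\omega)<0$ for every non-zero $\omega\in\cH_*$. Lemmas \ref{lem:count} and \ref{lem:dim} then give
\[
b_1(M)+r-1\leq\frac{n(n+1)}2\ind(M).
\]
By Lefschetz duality, $b_1(M)=\dim H_{n-1}(M,\partial M;\R)$.
\end{proof}

When $H^{\partial\Omega}$ vanishes along $\partial M$, the space $\cK$ need not be trivial. We bound its dimension using the boundary condition in \eqref{eq:null}.

\begin{proof}[Proof of Theorem G]
By part (1), we may assume that $H^{\partial\Omega}=0$ on $\partial M$. Then $\II(N,N)=-H^{\partial M}$ by \eqref{eq:free}.

For part (2), we argue as for Theorem A, and it suffices to show that $\dim\cK\leq s$. Let $\boldsymbol\omega\in\cK$, and write $\omega_a=f_a\nu$ on $\partial M$. By \eqref{eq:DF} and \eqref{eq:normal},
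\[
D_\nu F_{\omega_a}-\II(N,N)F_{\omega_a}=-f_a\,A\nu\wedge\nu+N\wedge\nabla^\partial f_a.
\]
So the boundary condition in \eqref{eq:null} reads
\[
\sum_aC\bigl((N\wedge\nabla^\partial f_a)\otimes z_a\bigr)=\sum_af_a\,C\bigl((A\nu\wedge\nu)\otimes z_a\bigr).
\]
By \eqref{eq:gram}, the squared norm of the left-hand side is $\sum_a|\nabla^\partial f_a|^2$. Thus $\mathbf f=(f_1,\dots,f_s)$ satisfies $|\nabla^\partial\mathbf f|\leq c|\mathbf f|$ for some constant $c$. If $\mathbf f$ vanishes at one point, then Gronwall's inequality shows that it vanishes on a whole component of $\partial M$, and $\boldsymbol\omega=0$ by Lemma \ref{lem:hodge}. Evaluation at a boundary point is therefore an injection of $\cK$ into $\R^s$.

For part (3), the case $r\leq2$ is contained in \cite[Theorem C]{ACS}, so let $r\geq3$. We argue as for Theorem D, and we are done if $\dim\cK\leq1$. For $\omega\in\cK$, the boundary condition reads
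\[
-A\nu\wedge\omega+N\wedge\bigl(\nabla_\nu\omega-\II(N,N)\omega\bigr)=0.
\]
The two terms are orthogonal, so both vanish. Write $\omega=f\nu+y\tau$, where $\tau$ is a unit tangent field of $\partial M$. The function $y$ is locally constant, because $\omega\in\cH_*$. By \eqref{eq:normal}, the $\tau$-component of the equation $\nabla_\nu\omega=\II(N,N)\omega$ gives $\tau f=H^{\partial\Omega}y=0$. So $f$ is locally constant too, and by Lemma \ref{lem:hodge} the evaluation map $\cK\to T_xM$ is injective for every $x\in\partial M$.

It remains to consider the case $\dim\cK=2$. Then the evaluation maps are onto, and the identity $A\nu\wedge\omega=0$ forces $A\nu=0$ on $\partial M$. As $A$ is traceless, it vanishes on $\partial M$. The Hopf differential is holomorphic, so $A\equiv0$ and $N$ is constant. Now every $F_\omega$ takes values in the plane $N\wedge\R^3$, and Lemma \ref{lem:count} gives $2g+2r-2\leq2\ind(M)+2$. Since $g+r\geq3$, we conclude that
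\[
\ind(M)\geq g+r-2\geq\frac{2g+2r-3}{3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem C, part (2)]
We use the following result, which combines two propositions of \cite[Section 6]{CG}. If $n\geq3$ and $Y\subset\Lambda^2$ is a subspace of dimension $n+1$, then there is a constant four-form $\beta$ such that the symmetric operator $P$ defined by
\[
\langle P\xi,\zeta\rangle=\langle\xi,\zeta\rangle+\beta(\xi\wedge\zeta)
\]
is positive semidefinite and annihilates a non-zero element of $Y$.

Suppose that $M$ has index one, with first eigenfunction $\phi_1$, and that $\dim\cH_T\geq n+1$. Consider the linear map $\omega\mapsto\int_M\phi_1F_\omega$ from $\cH_T$ to $\Lambda^2$. If it has a kernel we take $\beta=0$, and otherwise we apply the quoted result to a subspace of its image. In both cases we find $P$ as above and $\omega\neq0$ such that $\Psi=P^{1/2}F_\omega$ satisfies $\int_M\phi_1\Psi=0$. Hence $Q(\Psi)\geq0$. On the other hand, Propositions \ref{prop:trace} and \ref{prop:four} and Lemma \ref{lem:hodge} give $Q(\Psi)=Q(F_\omega)<0$, a contradiction.
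\end{proof}

\section{Extremal examples in flat tori}\label{sec:example}

In this section we prove part (1) of Theorem C. Let $T^n=\R^n/\Z^n$, with coordinates $x\in[-\frac12,\frac12]^n$, and put $\rho=|x|$. For $0<\eps<\frac14$, let
\[
M_\eps=\{x\in T^n:\rho\geq\eps\},\qquad\Sigma=\partial M_\eps.
\]
By excision, $H_1(M_\eps,\Sigma;\R)\simeq H_1(T^n;\R)$ has dimension $n$. We denote by $G$ a Green function of $T^n$, so that $-\Delta G=\delta_0-1$.

We first show that a Robin parameter slightly larger than the mean curvature $(n-1)/\eps$ of the sphere $\Sigma$ produces only one negative direction.

\begin{lemm}\label{lem:steklov}
If $\eps$ is small, there is $\kappa>(n-1)/\eps$ such that the form
\[
Q_\kappa(u)=\int_{M_\eps}|\nabla u|^2-\kappa\int_\Sigma u^2
\]
has index one.
\end{lemm}

\begin{proof}
Let $c=|S^{n-1}|/n$ and $\kappa=(n-1)/\eps+c\,\eps^{n-1}$. Since $Q_\kappa(1)<0$, it suffices to show that $Q_\kappa(u)\geq0$ whenever $\int_\Sigma u=0$. The reflections $x_i\mapsto-x_i$ commute and preserve both $Q_\kappa$ and this constraint. So we may assume that $u$ is even in every variable, or odd in some variable.

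Suppose first that $u$ is even in every variable. Then $u|_\Sigma$ involves only spherical harmonics of degree $l\geq2$. Consider the least Dirichlet energy, on the annulus $\{\eps<\rho<\frac12\}$, of an extension of a spherical harmonic of degree $l$ with unit norm in $L^2(\Sigma)$. This number is non-decreasing in $l$. For $l=2$ the minimizer has radial part proportional to $\rho^{-n}+\frac n2\,2^{n+2}\rho^2$, and its energy is
\[
\frac n\eps\cdot\frac{1-q}{1+nq/2},\qquad q=(2\eps)^{n+2}.
\]
This exceeds $\kappa$ when $\eps$ is small, so $Q_\kappa(u)\geq0$.

Suppose now that $u$ is odd in $x_i$, so that it vanishes on $\{x_i=0\}\cup\{x_i=\frac12\}$. Near the origin, $G$ is the sum of the fundamental solution of $-\Delta$, of $\rho^2/(2n)$, and of a harmonic function. The last is invariant under signed permutations of the coordinates, so it is constant up to $O(\rho^4)$. Therefore the function $v=-|S^{n-1}|\,\partial_iG$, which is harmonic on $M_\eps$ and odd in $x_i$, has the form
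\[
v=x_i\bigl(\rho^{-n}-c+w\bigr),\qquad w=O(\rho^2),\quad\nabla w=O(\rho).
\]
For small $\eps$ it is positive on $\Sigma^+=\Sigma\cap\{x_i>0\}$. By the maximum principle it is then positive on $M^+=M_\eps\cap\{0<x_i<\frac12\}$. On $\Sigma^+$ we have $\nu=-\partial_\rho$, and
\[
\frac{\partial_\nu v}{v}=\frac1\eps\cdot\frac{(n-1)\eps^{-n}+c+O(\eps^2)}{\eps^{-n}-c+O(\eps^2)}=\frac{n-1}{\eps}+nc\,\eps^{n-1}+O(\eps^{n+1})\geq\kappa.
\]
If $u$ vanishes near $\{x_i=0\}\cup\{x_i=\frac12\}$, integration by parts gives
\[
\int_{M^+}|\nabla u|^2-\int_{\Sigma^+}\frac{\partial_\nu v}{v}\,u^2=\int_{M^+}v^2\,|\nabla(u/v)|^2\geq0.
\]
By approximation in $H^1$, we obtain $Q_\kappa(u)\geq0$ for every $u$ that is odd in $x_i$.
\end{proof}

Next we realize $Q_\kappa$ as an index form.

\begin{lemm}\label{lem:domain}
For every $\kappa>(n-1)/\eps$ there is a smooth, compact, strictly mean convex domain $\Omega\subset T^n\times\R$ in which $M_\eps\times\{0\}$ is a properly embedded free boundary minimal hypersurface, with $\II(N,N)=\kappa$ along its boundary.
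\end{lemm}

\begin{proof}
We take $\Omega=\{(x,t):x\in M_\eps,\ t^2\leq\varphi(x)\}$. Here $\varphi$ is a smooth function, positive in the interior of $M_\eps$, with $\varphi=0$ and $|\nabla\varphi|=2/\kappa$ on $\Sigma$. The boundary $\{t^2=\varphi\}$ is smooth and meets $\{t=0\}$ orthogonally along $\Sigma$, where $\II(\partial_t,\partial_t)=2/|\nabla\varphi|=\kappa$. Its mean curvature is $(4\varphi+|\nabla\varphi|^2)^{-3/2}E(\varphi)$, where
\[
E(\varphi)=|\nabla\varphi|^2(2-\Delta\varphi)+\nabla^2\varphi(\nabla\varphi,\nabla\varphi)-4\varphi\Delta\varphi.
\]
We must choose $\varphi$ so that $E(\varphi)>0$.

Let $\chi(\rho)$ be a smooth function with $\chi(\eps)=1$, $\chi'<0$ on $[\eps,\frac14)$, and $\chi=0$ for $\rho\geq\frac14$. Define a radial function $\varphi_0$, constant for $\rho\geq\frac14$, by
\[
\varphi_0(\eps)=0,\qquad\varphi_0'=\frac2\kappa\Bigl(\frac\eps\rho\Bigr)^{n-1}\chi.
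\]
On $[\eps,\frac14)$ we have $\Delta\varphi_0<0$ and $0<(n-1)\varphi_0'/\rho\leq2(n-1)/(\kappa\eps)<2$. On this interval, therefore,
\[
E(\varphi_0)=(\varphi_0')^2\Bigl(2-\frac{n-1}\rho\varphi_0'\Bigr)-4\varphi_0\Delta\varphi_0>0.
\]
Choose $\rho_0\in(\eps,\frac14)$ such that $|\nabla^2\varphi_0|\leq1$ for $\rho\geq\rho_0$. Let $\psi$ be a smooth function on $M_\eps$ that vanishes near $\Sigma$ and equals $-G$ for $\rho\geq\rho_0$, and set $\varphi=\varphi_0+\sigma\psi$.

For small $\sigma>0$, the function $\varphi$ is positive in the interior and has the required boundary behaviour. On $\{\rho\leq\rho_0\}$ we have $E(\varphi)>0$ by continuity. On $\{\rho\geq\rho_0\}$ we have $\Delta\varphi\leq-\sigma$ and $|\nabla^2\varphi|\leq2$, so that $E(\varphi)\geq-4\varphi\Delta\varphi>0$.
\end{proof}

\begin{proof}[Proof of Theorem C, part (1)]
Take $\eps$ and $\kappa$ as in Lemma \ref{lem:steklov}, and $\Omega$ as in Lemma \ref{lem:domain}. Being compact, $\Omega$ embeds isometrically in the flat torus $T^n\times(\R/L\Z)$ for large $L$. The hypersurface $M=M_\eps\times\{0\}$ is totally geodesic and its index form is $Q_\kappa$. Thus $\ind(M)=1$, while $\dim H_1(M,\partial M;\R)=n$.
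\end{proof}

\end{document}
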